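# A short proof of the square function characterization of operator-valued Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Xiong and Xu proved that the Poisson kernel in Mei's definition of the operator-valued Hardy space $\mathcal H^c_p$, $1\le p<\infty$, can be replaced by any nondegenerate Schwartz function of mean zero. We give a short direct proof. For $p\le2$ it consists of a pointwise operator inequality and a trace computation. For $p>2$ it uses M. Riesz's theorem on the Hilbert transform. No result about Hardy or BMO spaces is needed. The same proof covers dyadic square functions and the range $0<p<1$.

## 1. Introduction

### 1.1. The theorem

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\mathcal N=L_\infty(\mathbb R^d)\overline\otimes\mathcal M$. We write $|a|^2=a^*a$ and $\phi_t(x)=t^{-d}\phi(x/t)$. The closed unit ball of $\mathbb R^d$ is $B$. For $H=L_2(\Omega)$, the column space $L_p(\mathcal M;H^c)$ has norm $\|(\int_\Omega|F|^2)^{1/2}\|_p$. Bounded operators on $H$ act on it by left multiplication.

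For $\gamma>0$ put
$$w(x)=(1+|x|)^{d+2\gamma},\qquad W=L_2(w\,dx),\qquad R=L_2(dx/w),$$
$$X_\gamma=L_1(\mathcal M;R^c)+L_\infty(\mathcal M;R^c).$$
Since $W$ is the dual of $R$, the convolution $\phi*f(x)\in L_1(\mathcal M)+\mathcal M$ is defined for $\phi\in W$ and $f\in X_\gamma$. The class used in [XXX] is $X_{1/2}$.

A *scale measure* $\mu$ on $(0,\infty)$ is either $dt/t$ or $\sum_{j\in\mathbb Z}\delta_{2^j}$. The radial and conic square functions are given by
$$s_{\Phi,\mu}f(x)^2=\int|\Phi_t*f(x)|^2\,d\mu(t),\qquad S_{\Phi,\mu}f(x)^2=\int\!\!\int_B|\Phi_t*f(x+tz)|^2\,dz\,d\mu(t).$$
We omit $\mu$ when it is $dt/t$. Restricting to $1/n\le t\le n$ and $|x|\le n$ gives truncated square functions, which lie in $L_1(\mathcal N)+\mathcal N$. The $L_p(\mathcal N)$-norm of a square function is the supremum of the norms of its truncations. By monotone convergence, it is finite exactly when the square function belongs to $L_p(\mathcal N)$.

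Let $P$ be the Poisson kernel. Then $t\,\partial_tP_t=Q_t$, where $\widehat Q(\xi)=-2\pi|\xi|e^{-2\pi|\xi|}$. As in [XXX], Mei's space $\mathcal H^c_p$ is defined by the finiteness of
$$\|f\|_{\mathcal H_p^c}=\|S_Qf\|_p .$$

**Theorem A** (Xia–Xiong–Xu [XXX, Theorem 1.3]). *Let $\Phi$ be a Schwartz function of mean zero such that for every $\xi\neq0$ there is $t>0$ with $\widehat\Phi(t\xi)\ne0$. Let $1\le p<\infty$ and $f\in X_{1/2}$. Then $f\in\mathcal H_p^c$ iff $s_\Phi f\in L_p(\mathcal N)$ iff $S_\Phi f\in L_p(\mathcal N)$, and*
$$\|s_\Phi f\|_p\approx\|S_\Phi f\|_p\approx\|f\|_{\mathcal H_p^c},$$
*with constants depending only on $p$, $d$ and $\Phi$.*

### 1.2. Earlier work

Mei [M] introduced these spaces and proved that the radial and conic square functions are equivalent for the Poisson kernel. Hong and Yin [HY] gave a wavelet characterization.

The proof of Theorem A in [XXX, §§2–4] has three parts.

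* The upper bounds for $p\le 2$ use operator-valued Calderón–Zygmund theory, Mei's $\mathcal H_1$–BMO duality and his interpolation theorem.
* The lower bounds for $p<2$ use Carleson measure estimates and Mei's $\mathcal H_p$–$\mathrm{BMO}_{p'}$ duality.
* The case $p>2$ also uses tent spaces, the noncommutative Hardy–Littlewood maximal inequality and the identity $\mathrm{BMO}_p^c=\mathcal H_p^c$.

Xia and Xiong [XX] adapted this scheme to local Hardy spaces. Fan, Hong and Wang [FHW] developed the Hardy–BMO theory on spaces of homogeneous type. I know of no simpler earlier proof of the full statement, which includes $p=1$.

### 1.3. What is proved here

Fix $\gamma>0$. Call $\Phi\in L_2(\mathbb R^d)$ *admissible* if $\widehat\Phi$ is smooth away from $0$ and, for some $\alpha>\gamma$,
$$|\xi|^{|\beta|}\,|\partial^\beta\widehat\Phi(\xi)|\le C_{\beta,L}\min(|\xi|^\alpha,|\xi|^{-L})\qquad\text{for all }\beta\in\mathbb N_0^d,\ L>0. \tag{1}$$
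Admissible kernels belong to $W$, by Lemma 1 below. Call $\Phi$ *nondegenerate for $\mu$* if for every $\xi\ne0$ there is $t\in\operatorname{supp}\mu$ with $\widehat\Phi(t\xi)\neq0$.

**Theorem B.** *Let $0<p<\infty$ and let $\mu,\mu'$ be scale measures. Let $\Phi,\Psi$ be admissible, with $\Phi$ nondegenerate for $\mu$. Then for every $f\in X_\gamma$,*
$$\max\big(\|s_{\Psi,\mu'}f\|_p,\ \|S_{\Psi,\mu'}f\|_p\big)\le C\min\big(\|s_{\Phi,\mu}f\|_p,\ \|S_{\Phi,\mu}f\|_p\big).$$
*Neither side is assumed finite. The constant depends only on $p,d,\gamma,\Phi,\Psi$.*

**Theorem B implies Theorem A.** The kernel $Q$ and all Schwartz functions of mean zero satisfy (1) with $\alpha=1$, and $Q$ is nondegenerate. Take $\gamma=1/2$ and $\mu=\mu'=dt/t$, and apply Theorem B to the pairs $(\Phi,Q)$ and $(Q,\Phi)$. ∎

The two companion theorems of [XXX] follow in the same way.

* Their Theorem 1.4 is the dyadic version. It assumes that $t\mapsto\widehat\Phi(t\xi)$ has no zero in some interval $(a,2a]$. Such an interval contains a power of $2$, so $\Phi$ is nondegenerate for the dyadic measure.
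* Their Theorem 1.5 concerns $\widehat\Phi(\xi)=|\xi|^\alpha e^{-2\pi|\xi|}$. For $\alpha>1/2$ we obtain it on $X_{1/2}$. For $\alpha\le1/2$ this kernel decays too slowly to be convolved with every element of $X_{1/2}$, and we obtain it on $X_\gamma$ for every $\gamma<\alpha$.

Theorem B also gives the equivalence of the quasi-norms for $0<p<1$. The authors of [XXX] point out that their duality method does not reach this range.

The main contribution is the proof for $p\le2$. The classical scalar proofs use Calderón's formula and Peetre's maximal function [P, ST, BPT], and the latter has no pointwise operator analogue. We observe that a Peetre-type bound holds in the operator order for the *tails* of the radial square function; this is (8) below. The bound can be raised to the power $p/2-1\in(-1,0]$, and what remains telescopes under the trace.

The other ingredients are known. The telescoping inequality comes from noncommutative martingale theory [PX1, JX, BCPY], and appears in [M, XXX] inside the duality arguments. The damping factor in Section 3 is a device from [FS, ST]. Section 4 uses Cotlar's identity [C] and the classical modulation argument [S, Ch. IV].

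## 2. Preparations

We use basic properties of noncommutative $L_p$-spaces (Hölder's inequality, monotone convergence and complex interpolation; see [FK, PX2]) and the following standard facts.

**(F1)** For scalar $c$ and operator-valued $F$,
$$\Big|\int cF\Big|^2\le\int|c|\cdot\int|c|\,|F|^2 .$$
To see this, test on a vector and apply the Cauchy–Schwarz inequality.

**(F2)** (Löwner–Heinz) If $A\le A'$ are positive and invertible and $0<q\le1$, then $(A')^{q-1}\le A^{q-1}$.

**(F3)** For $\tau$-measurable $0\le A\le A'$ and any $q>0$, we have $\tau(A^q)\le\tau((A')^q)$. If projections $e_i$ increase to $1$, then $\|Ae_i\|_p\uparrow\|A\|_p$, because $Ae_iA\uparrow A^2$.

We also use that, for either scale measure and any $\epsilon>0$,
$$\sup_{r>0}\int\min(t/r,\,r/t)^{\epsilon}\,d\mu(t)<\infty. \tag{2}$$

Fix $\Phi,\Psi,\mu,\mu'$ as in Theorem B, and one $\alpha>\gamma$ for which both kernels satisfy (1). A constant $C$ without subscripts depends only on $p,d,\gamma,\Phi,\Psi$.

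### 2.1. Calderón's formula

A change of variables and the inequality $w(x+y)\le w(x)w(y)$ give
$$\|\phi_t(x+tz-\cdot)\|_W\le\max(t^{-d/2},t^\gamma)\,w(x)^{1/2}w(z)^{1/2}\,\|\phi\|_W. \tag{3}$$

**Lemma 1.** *Let $L>d/2$ and $\omega(u)=\min(u^\alpha,u^{-L})$. There is a bounded continuous family $(\kappa^u)_{u>0}$ in the Schwartz space $\mathcal S$, with all $\widehat{\kappa^u}$ supported in one compact set $K$, such that*
$$\Psi_t=\int\omega(t/r)\,(\kappa^{t/r})_r*\Phi_r\,d\mu(r)\qquad(t>0). \tag{4}$$
*The integral converges absolutely in $W$, locally uniformly in $t$.*

*Proof.* Take $0\le\eta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on a large annulus. Put $K=\operatorname{supp}\eta$ and
$$D(\xi)=\int\eta(r\xi)\,|\widehat\Phi(r\xi)|^2\,d\mu(r).$$
By nondegeneracy and compactness, $D>0$ on $\{1\le|\xi|\le2\}$ if the annulus is large enough. Also $D$ is smooth away from $0$, and $D(r\xi)=D(\xi)$ for $r\in\operatorname{supp}\mu$. Hence $\Theta=\eta\,\overline{\widehat\Phi}/D$ is smooth and supported in $K$, and
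$$\int\Theta(r\xi)\widehat\Phi(r\xi)\,d\mu(r)=1\qquad(\xi\ne0).$$

Define $\widehat{\kappa^u}(\xi)=\omega(u)^{-1}\widehat\Psi(u\xi)\Theta(\xi)$. By (1), the families $\kappa^u$ and $\kappa^u*\Phi$ are bounded in $\mathcal S$. By (3), the integrand in (4) has $W$-norm at most $C_L\,\omega(t/r)\max(r^{-d/2},r^\gamma)$. This is $\mu$-integrable because $L>d/2$ and $\alpha>\gamma$. Since $W\subset L_1$, we may take Fourier transforms under the integral, and (4) follows. ∎

### 2.2. Reduction to bounded operators and a finite trace

Let $e\in\mathcal M$ be a projection. If $A$ is a truncated square function of $f$, then the corresponding one for $fe$ is $|Ae|$. By (F3), it therefore suffices to prove Theorem B for the functions $fe_i$, where $e_i\uparrow1$.

Write $f=f_1+f_\infty$ as in the definition of $X_\gamma$. The projections $e_j=1_{[0,j]}(|f_1|)$, where $|f_1|\in L_1(\mathcal M)$ is the modulus of the column $f_1$, reduce us to $f\in L_\infty(\mathcal M;R^c)$. Next use the net of all projections of finite trace. Thus **we may assume that $f=fe\in L_\infty(\mathcal M;R^c)$ with $\tau(e)<\infty$.**

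Now for $\phi\in W$ the function $\phi_t*f(x)$ takes values in $\mathcal Me$ and is norm continuous in $(x,t)$. By (3),
$$\|\phi_t*f(x+tz)\|_{\mathcal M}\le C_f\max(t^{-d/2},t^\gamma)\,w(x)^{1/2}w(z)^{1/2}\,\|\phi\|_W. \tag{5}$$
In particular, (4) may be convolved with $f$. All squares $|\phi_t*f(x)|^2$ lie in $e\mathcal Me$, on which $\tau$ is finite. We identify scalars with multiples of $e$.

### 2.3. Reduction to one inequality

Let $\chi$ be the indicator function of $\frac12B$, and put $\varphi(x)=(\chi*\chi)(x)\,e^{-\pi|x|^2}$. Then $\varphi$ is even, bounded and supported in $B$, and
$$\widehat\varphi=\widehat\chi^{\,2}*e^{-\pi|\cdot|^2}>0.$$
All derivatives of $\widehat\varphi$ are bounded, so $\varphi*\Phi$ is admissible and nondegenerate for $\mu$. Since
$$(\varphi*\Phi)_t*f(x)=\int_B\varphi(z)\,\Phi_t*f(x+tz)\,dz,$$
(F1) and (F3) give $\|s_{\varphi*\Phi,\mu}f\|_p\le C\|S_{\Phi,\mu}f\|_p$. So it is enough to prove Theorem B, for all $\Phi$, with only the radial square function on the right.

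Let $\nu$ be Lebesgue measure on $B$ plus the unit mass at $0$, and put
$$E_n(x)=\int_{[1/n,n]}\int_B|\Psi_t*f(x+tz)|^2\,d\nu(z)\,d\mu'(t).$$
This dominates the truncations of both $(s_{\Psi,\mu'}f)^2$ and $(S_{\Psi,\mu'}f)^2$. It remains to prove, with $C$ independent of $n$, that
$$\int\tau\big(E_n(x)^{p/2}\big)\,dx\le C\,\|s_{\Phi,\mu}f\|_p^p. \tag{$*$}$$

## 3. Proof of $(*)$ for $0<p\le2$

Put $q=p/2$. Fix $\lambda>\max(d/q,\,2d+2\gamma)$ and $\epsilon\in(\gamma,\alpha)$, and let
$$k(x)=(1+|x|)^{-\lambda},\qquad \rho(t)=\min\{1,\ (nt)^d,\ (n/t)^\epsilon\}.$$
Then $\rho=1$ on $[1/n,n]$, and $\rho(ur)\le\max(u^d,u^{-\epsilon})\rho(r)$ for all $u,r>0$. Define
$$h(y,t)=\rho(t)^2\,|\Phi_t*f(y)|^2,$$
$$a(y,t)=\int_{r\ge t}h(y,r)\,d\mu(r),\qquad b(x)=\iint k_t(x-y)\,h(y,t)\,dy\,d\mu(t).$$
Thus $a$ is a tail of the squared radial function, and $b$ is a squared Littlewood–Paley $g^*$-function. The factor $\rho$ serves only to make these integrals converge in norm, including $a(y,0)$. They do converge, because (5) gives
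$$\|h(x+tz,t)\|\le C_{f,n}\min(t^d,t^{-2(\epsilon-\gamma)})\,w(x)w(z),$$
and $kw$ is integrable.

**Lemma 2.** *For all $x,y\in\mathbb R^d$ and $t>0$,*
$$\rho(t)^2|\Psi_t*f(y)|^2\le C\Big(1+\frac{|x-y|}t\Big)^{\lambda}\iint\min\Big(\Big(\frac tr\Big)^{\alpha-\epsilon},\frac rt\Big)\,k_r(x-v)\,h(v,r)\,dv\,d\mu(r). \tag{6}$$

*Proof.* Apply Lemma 1 with $L=\lambda+d+1$, and write $u=t/r$. Since $|\kappa^u|\le Ck$, we get
$$\rho(t)\,\Psi_t*f(y)=\iint c(v,r)\,\rho(r)\,\Phi_r*f(v)\,dv\,d\mu(r),$$
where $c$ is a scalar function with
$$|c(v,r)|\le C\,\frac{\rho(t)}{\rho(r)}\,\omega(u)\,k_r(y-v)\le C\min(u^{\alpha-\epsilon},u^{-\lambda-1})\,k_r(y-v).$$
By (2), $\iint|c|\le C$. So (F1) bounds the left side of (6) by $C\iint|c|\,h$. Finally,
$$k_r(y-v)\le\Big(1+\frac{|x-y|}r\Big)^\lambda k_r(x-v)\le\max(1,u)^\lambda\Big(1+\frac{|x-y|}t\Big)^\lambda k_r(x-v).\qquad∎$$

We use (6) twice. First take $y=x+tz$ and integrate against $d\nu(z)\,d\mu'(t)$. By (2),
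$$E_n(x)\le C\,b(x). \tag{7}$$
Next take $\Psi=\Phi$, keep $x$ and $y$ fixed, and integrate against $\mu$ over all scales $\ge t$. The factor $(1+|x-y|/t)^\lambda$ decreases as the scale grows, so
$$a(y,t)\le C\Big(1+\frac{|x-y|}t\Big)^\lambda\,b(x). \tag{8}$$

**Lemma 3** (telescoping). *For $\delta>0$ and $y\in\mathbb R^d$,*
$$q\int\tau\big[(\delta+a(y,t))^{q-1}h(y,t)\big]\,d\mu(t)\le\tau\big[a(y,0)^q\big].$$

*Proof.* Drop $y$ from the notation and put $A(t)=\delta+a(t)$. Along a $C^1$ path of positive invertible operators, the derivative of $\tau(A^q)$ is $q\,\tau(A^{q-1}\dot A)$. If $d\mu=dt/t$, this gives
$$q\,\tau[A(t)^{q-1}h(t)]=-t\,\frac d{dt}\,\tau[A(t)^q].$$
If $\mu$ is dyadic and $t=2^j$, then $A(2t)=A(t)-h(t)$, and (F2) gives
$$q\,\tau[A(t)^{q-1}h(t)]\le q\int_0^1\tau\big[(A(t)-\theta h(t))^{q-1}h(t)\big]\,d\theta=\tau[A(t)^q]-\tau[A(2t)^q].$$
In both cases, integration in $t$ gives the bound $\tau[(\delta+a(0))^q-\delta^q]\le\tau[a(0)^q]$. ∎

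We may take $C\ge1$ in (8). Then (8) remains true with $\delta+a$ and $\delta+b$ in place of $a$ and $b$, and (F2) yields
$$(\delta+b(x))^{q-1}\le C\Big(1+\frac{|x-y|}t\Big)^{\lambda(1-q)}(\delta+a(y,t))^{q-1}.$$
Use the definition of $b$, this inequality, Tonelli's theorem and Lemma 3:
$$\begin{aligned}
\int\tau\big[(\delta+b(x))^{q-1}b(x)\big]\,dx
&=\iiint k_t(x-y)\,\tau\big[(\delta+b(x))^{q-1}h(y,t)\big]\,dx\,d\mu(t)\,dy\\
&\le C\iiint\frac1{t^d}\Big(1+\frac{|x-y|}t\Big)^{-\lambda q}\tau\big[(\delta+a(y,t))^{q-1}h(y,t)\big]\,dx\,d\mu(t)\,dy\\
&\le C\int\tau\big[a(y,0)^q\big]\,dy .
\end{aligned}$$
Here the integral in $x$ is a finite constant because $\lambda q>d$.

Since $\rho\le1$, the last line is at most $C\|s_{\Phi,\mu}f\|_p^p$. As $\delta\downarrow0$, the left side increases to $\int\tau[b(x)^q]\,dx$. Together with (7) and (F3), this proves $(*)$. ∎

## 4. Proof of $(*)$ for $2<p<\infty$

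**M. Riesz's theorem.** *For $2\le p<\infty$ and any semifinite von Neumann algebra $\mathcal A$, the Hilbert transform $g\mapsto\tilde g$ is bounded on $L_p(\mathbb R;L_p(\mathcal A))$, with a bound $C_p$ depending only on $p$.*

This is well known, and we recall Cotlar's proof. Plancherel's theorem gives $C_2=1$. For scalar Schwartz functions, Fourier transformation gives $\tilde g_1\tilde g_2=g_1g_2+(g_1\tilde g_2+\tilde g_1g_2)^\sim$. By bilinearity, for $g\in\mathcal S(\mathbb R)\otimes(L_1(\mathcal A)\cap\mathcal A)$,
$$|\tilde g|^2=|g|^2+(g^*\tilde g+\tilde g^*g)^\sim .$$
Hence $\|\tilde g\|_{2p}^2\le\|g\|_{2p}^2+2C_p\|g\|_{2p}\|\tilde g\|_{2p}$, and one can take $C_{2p}=2C_p+1$. This settles $p=2,4,8,\dots$, and interpolation gives the rest.

Apply the theorem in each variable, with $\mathcal A=B(H)\overline\otimes\mathcal M$. It follows that the Fourier multiplier $\Pi$ with symbol $1_{(0,\infty)^d}$ is bounded on
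$$Y=L_p(\mathbb R^d;L_p(\mathcal M;H^c)),$$
with a bound depending only on $p$ and $d$.

Now assume that $\|s_{\Phi,\mu}f\|_p<\infty$. Apply Lemma 1 with $L=d+1$, and put $\sigma(u)=\min(u^\alpha,u^{-1})$. For $\theta=(t,z,r)$ with $z\in B$, and $u=t/r$, set
$$\phi^\theta=\max(1,u)^{-d}\,\kappa^u(\cdot+uz),\qquad c_\zeta(\theta)=\partial_1\cdots\partial_d\widehat{\phi^\theta}(\zeta).$$
By Leibniz's rule, $|c_\zeta(\theta)|\le C\,1_K(\zeta)$. Formula (4) becomes
$$\Psi_t*f(x+tz)=\int\sigma(t/r)\,(\phi^\theta)_r*\Phi_r*f(x)\,d\mu(r). \tag{9}$$

For $m\ge1$, let $H=L_2(\Omega)$, where $\Omega=[1/n,n]\times B\times[1/m,m]$ carries the measure $\sigma(t/r)\,d\mu'(t)\,d\nu(z)\,d\mu(r)$. Define $T$ on $Y$ by
$$TF(\cdot,\theta)=(\phi^\theta)_r*F(\cdot,\theta).$$
This is convolution with an integrable $B(H)$-valued kernel, so it is bounded. We claim that $\|T\|\le C$, independently of $n$ and $m$.

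The fundamental theorem of calculus gives
$$\widehat{\phi^\theta}(r\xi)=\int_Kc_\zeta(\theta)\,1_{(0,\infty)^d}(\xi-\zeta/r)\,d\zeta .$$
Therefore, first on square integrable elements of $Y$ and then by density,
$$T=\int_Kc_\zeta\,U_\zeta\,\Pi\,U_\zeta^{-1}\,d\zeta,\qquad\text{where }U_\zeta F(x,\theta)=e^{2\pi ix\cdot\zeta/r}F(x,\theta).$$
Each $U_\zeta$ is an isometry of $Y$, since it does not change $|F|^2$. Multiplication by $c_\zeta$ has norm at most $C$. The claim follows.

Take $F(x,\theta)=\Phi_r*f(x)$. By (2), $\|F\|_Y\le C\|s_{\Phi,\mu}f\|_p$. Define $E_{n,m}$ like $E_n$, but with $\Psi_t*f(x+tz)$ replaced by the part of the integral (9) over $1/m\le r\le m$. By (F1) and (2),
$$E_{n,m}(x)\le C\int_\Omega|TF(x,\cdot)|^2 .$$
Hence
$$\int\tau\big(E_{n,m}(x)^{p/2}\big)\,dx\le C\|TF\|_Y^p\le C\|s_{\Phi,\mu}f\|_p^p .$$
By Lemma 1 and (5), $E_{n,m}(x)\to E_n(x)$ in the norm of $e\mathcal Me$ as $m\to\infty$, for every $x$. Fatou's lemma gives $(*)$.

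This completes the proof of Theorem B, and hence of Theorem A. ∎
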